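\documentclass[11pt]{amsart}
\usepackage[left=1.3in,right=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eu}{\mathbf{e}_u}
\newcommand{\ev}{\mathbf{e}_v}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title[Invariant cylinders through homoclinics]{Normally Hyperbolic Cylinders Through Homoclinic Orbits: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Cheng and Zhou proved that, in a classical system, the periodic orbits continued from a chain of homoclinics form, with these homoclinics, a $C^1$ normally hyperbolic invariant cylinder with holes. We give a short proof. It uses no normal form, and it works for $C^3$ potentials without any non-resonance condition.
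\end{abstract}
\maketitle

\section{Introduction}
The phase cylinder of a pendulum is filled by rotations, librations and the separatrix between them. Cheng and Zhou \cite{CZ} showed that this picture reappears, as a normally hyperbolic invariant cylinder (NHIC), around homoclinic orbits of systems with any number of degrees of freedom. Here we give a short proof of their theorem. The setting is the classical system
\begin{equation}\label{H}
H(x,y)=\tfrac12\langle Ay,y\rangle-V(x),\qquad (x,y)\in\T^n\times\R^n,\quad n\ge2,
\end{equation}
where $A$ is positive definite and $V$ has its minimum $V(0)=0$ at $x=0$. Let $\Phi^t$ be the flow, and let $W^s$, $W^u$ be the stable and unstable manifolds of the fixed point $0$. The involution $\mathbf s(x,y)=(x,-y)$ reverses the flow, so a homoclinic orbit $z^+(t)$ has a partner $z^-(t)=\mathbf sz^+(-t)$. We take $k$ such pairs $z_1^\pm,\dots,z_k^\pm$, repetitions being allowed. Let $\Gamma_i^\pm$ be the closure of the orbit $z_i^\pm$, and let $\Gamma$ be the union of these loops. The hypotheses are as follows.

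\smallskip
({\bf H1}) {\it $V$ is $C^3$, its Hessian at $0$ is positive definite, and the eigenvalues $\pm\lambda_i$ of the fixed point satisfy $0<\lambda_1<\lambda_2\le\dots\le\lambda_n$.}

\smallskip
({\bf H2}) {\it Let $\Xi_{1,x}$ be the $x$-component, of unit length, of an eigenvector for $\lambda_1$. Each $z_i^+=(x_i^+,y_i^+)$ satisfies $\dot x_i^+/|\dot x_i^+|\to\Xi_{1,x}$ as $t\to\pm\infty$. Along each $z_i^\pm$ one has $T_zW^s+T_zW^u=T_zH^{-1}(0)$.}

\smallskip
({\bf H3}) {\it There are $\ell\ge0$ and a covering $\pi_h:\T^n_h\times\R^n\to\T^n\times\R^n$, with $\T^n_h=\prod_i\R/h_i\Z$, such that the path which runs $\ell+1$ times through $\Gamma_1^+,\dots,\Gamma_k^+$ lifts to a simple closed curve $\tilde\Gamma^+$.}

\smallskip
In \cite{CZ} the $\lambda_i$ are also required to be distinct and non-resonant, and $V\in C^{2\kappa+1}$ with $(\kappa-1)\lambda_1>\lambda_n$. For $k=1$, ({\bf H3}) always holds with the trivial covering and $\ell=0$.

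Put $N=(\ell+1)k$. The curve $\tilde\Gamma^+$ passes through $N$ distinct lifts $O_j$ of the fixed point, $j\in\Z/N$. It joins $O_j$ to $O_{j+1}$ by an orbit $\gamma_j^+$, whose partner $\gamma_j^-$ leads back from $O_{j+1}$ to $O_j$. We write $\tilde\Gamma^-=\mathbf s\tilde\Gamma^+$ and $\tilde\Gamma=\tilde\Gamma^+\cup\tilde\Gamma^-$.

For each homoclinic orbit in $\Gamma$ fix a small transversal disc that meets $\Gamma$ in one point, symmetrically under $\mathbf s$. Let $(\gamma_1,\dots,\gamma_m)$ be a cyclic word in the letters $z_i^\pm$. A periodic orbit {\it $\delta$-shadows} this word if it stays within distance $\delta$ of $\Gamma$ and if, during some period (not necessarily the least), it crosses exactly the discs of $\gamma_1,\dots,\gamma_m$, in this order.

\begin{theo}\label{main}
Assume $(${\bf H1}$)$ and $(${\bf H2}$)$. For every small $\delta>0$ there is $E_0>0$ with the following properties.

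$1$. For $E\in(0,E_0]$, exactly one periodic orbit $z_E^+$ of energy $E$ $\delta$-shadows $(z_1^+,\dots,z_k^+)$, and $z_E^-=\mathbf sz_E^+$ is the only one that $\delta$-shadows $(z_k^-,\dots,z_1^-)$. As $E\downarrow0$, $z_E^\pm$ tends to $\bigcup_i\Gamma_i^\pm$ in the Hausdorff metric.

$2$. For $E\in[-E_0,0)$ and each $i$, exactly one periodic orbit $z_{E,i}$ of energy $E$ $\delta$-shadows $(z_i^+,z_i^-)$. As $E\uparrow0$, it tends to $\Gamma_i^+\cup\Gamma_i^-$ in the Hausdorff metric.

$3$. Assume also $(${\bf H3}$)$. Let $\Pi$ be the union of $\Gamma$ and all these periodic orbits. Let $\tilde\Pi$ be the union of $\tilde\Gamma$, the lifts of $z_E^\pm$ along $\tilde\Gamma^\pm$, and the lifts of the $z_{E,i}$ along the $N$ loops $(\gamma_j^+,\gamma_j^-)$. Then $\tilde\Pi$ is a compact invariant $C^1$ submanifold, a cylinder with $(\ell+1)k$ holes, and $\tilde\Gamma$ lies in its interior. The set $\pi_h^{-1}\Pi$ is the union of the deck translates of $\tilde\Pi$. For $k=1$, $\Pi$ itself is a cylinder with one hole.

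$4$. The cylinder is normally hyperbolic. Given $\lambda_1<\mu<\nu<\lambda_2$, if $E_0$ is small there is a continuous invariant splitting $\R^{2n}=T_z\tilde\Pi\oplus\cN^s_z\oplus\cN^u_z$ over $\tilde\Pi$, and a constant $C$, such that for $t\ge0$
$$
\|D\Phi^{\pm t}|_{T\tilde\Pi}\|\le Ce^{\mu t},\qquad
\|D\Phi^{t}|_{\cN^s}\|\le Ce^{-\nu t},\qquad
\|D\Phi^{-t}|_{\cN^u}\|\le Ce^{-\nu t}.
$$
\end{theo}

\noindent{\bf Remark}. This is Theorem 1.1 of \cite{CZ}. Two phrases of the original statement have been made precise, in the sense in which they are used in the proofs there.

First, each letter of a word is run through once. Otherwise the orbit of $(z_1^+,z_1^+,z_2^+)$ would also shadow $(z_1^+,z_2^+)$. For $k=1$, and for $E<0$, uniqueness holds even without this convention; see Section \ref{sec4}.

Second, the ``components'' of $\pi_h^{-1}\Pi$ are the translates of $\tilde\Pi$, which is the set defined in \cite[(6.1)]{CZ}. These translates may touch one another. Indeed, if $z_1^+$ and $z_2^+$ are different orbits, then $\Pi$ is not a manifold at $0$, because near $0$ it contains the disc constructed in Section \ref{sec5.2} and further branches of $\Gamma$. Hence no covering of $\Pi$ is a manifold.

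\smallskip
The orbits near a bunch of transversal homoclinic loops were described by Turaev and Shilnikov \cite{TS,T}, and items 1 and 2 are essentially theirs; see also \cite{BR}. For $n=2$ and $k=1$, the cylinder appears in the work of Kaloshin and Zhang \cite{KZ} and of Marco \cite{Mar}. The argument in \cite{KZ} combines a finitely smooth normal form with Shilnikov's boundary value problem \cite{Sh}. The argument in \cite{CZ} uses graph transforms, a Birkhoff normal form and estimates of the eigenvectors of the local map. Locally invariant manifolds around homoclinic loops or compact invariant sets are also provided by the nonlocal center manifold theorems of \cite{ST,CLY,BC}. We use none of these results.

The difficulty is that the time $T$ spent near the fixed point tends to infinity as $E\to0$. We remove it by writing the solution of Shilnikov's problem on $[0,T]$ as a function of $p=e^{\lambda_1(t-T)}$ and $q=e^{-\lambda_1t}$. One application of the inverse function theorem shows that this function is $C^1$ on the {\it closed} unit square. Then $E=0$ is an ordinary parameter value for the equation of periodic orbits, and four such squares form a chart of the cylinder at the fixed point. This local statement is a relative of Deng's exponential expansions \cite{D}. Solving an invariance equation for a parametrization is the method of \cite{CFL}, and exponential time variables are familiar from gluing in Morse theory \cite{W}.

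Section \ref{sec2} states the local result. The periodic orbits are constructed in Section \ref{sec3} and shown to be unique in Section \ref{sec4}. Section \ref{sec5} treats smoothness and normal hyperbolicity. The local result is proved in Section \ref{sec6}, independently of the sections in between. Section \ref{sec7} comments on double resonance.

\section{Passage near the fixed point}\label{sec2}
After dividing $H$ by $\lambda_1$ we have $\lambda_1=1$. Diagonalizing $A$ and the Hessian of $V$ together, we get linear symplectic coordinates $z=(u,v)$ near $0$ in which
$$
H=\sum\lambda_iu_iv_i+O(|z|^3),\qquad \dot z=X(z)=Lz+F(z).
$$
Here $L=\mathrm{diag}(\Lambda,-\Lambda)$ with $\Lambda=\mathrm{diag}(\lambda_1,\dots,\lambda_n)$, and $F$ is $C^2$ with $F(0)=0$, $DF(0)=0$. Let $\eu,\ev$ be the unit vectors of the $u_1$- and $v_1$-axes. A hat deletes the first coordinate of a vector in $\R^n$, and $\hat\pi(u,v)=(\hat u,\hat v)$.

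In these coordinates $\dot x=\sum\lambda_i(u_i+v_i)\chi_i$, for a basis $(\chi_i)$ in which $\chi_1$ is a positive multiple of $\Xi_{1,x}$. Since $W^u$ and $W^s$ are tangent at $0$ to $\{v=0\}$ and $\{u=0\}$, ({\bf H2}) says that
\begin{equation}\label{dir}
z_i^\pm/|z_i^\pm|\to\pm\eu\quad(t\to-\infty),\qquad z_i^\pm/|z_i^\pm|\to\pm\ev\quad(t\to+\infty).
\end{equation}
We call $\pm1$ the {\it sign} of the letter $z_i^\pm$.

Fix an open ball $B$ about $0$ which misses the transversal discs and on which $\|DF\|\le\frac12$. The difference $\Delta z=(\Delta u,\Delta v)$ of two orbits in $B$ satisfies
\begin{equation}\label{mono}
\frac d{dt}\big(|\Delta u|^2-|\Delta v|^2\big)\ge|\Delta z|^2 .
\end{equation}
Hence an orbit segment in $B$ is determined by its duration, its initial value of $v$ and its final value of $u$. Similarly, a half-orbit in $B$ coming from $0$ is determined by its final $u$, and one going to $0$ by its initial $v$.

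\begin{pro}\label{square}
There are $\rho>0$ and a $C^1$ map $Z(p,q;a,b)=(u,v)\in B$, defined for $(p,q)\in[0,1]^2$ and $a,b\in\R^n$ with $|a|,|b|<\rho$, such that
\begin{equation}\label{inv}
p\,\partial_pZ-q\,\partial_qZ=X(Z),\qquad Z(0,0)=0,\qquad u(1,q)=a,\qquad v(p,1)=b .
\end{equation}
Moreover $\partial_pZ(0,0)=\alpha\eu$ and $\partial_qZ(0,0)=\beta\ev$, where $\alpha-a_1$ and $\beta-b_1$ are $O(|a|^2+|b|^2)$.
\end{pro}

The proof is given in Section \ref{sec6}. By \eqref{inv}, each curve $t\mapsto Z(pe^t,qe^{-t})$ is an orbit. So for $s>0$ the hyperbola $pq=s$ is mapped onto the unique orbit segment in $B$ of duration $\ln(1/s)$ that starts with $v=b$ and ends with $u=a$. We call it the {\it passage with data} $(s,a,b)$. It runs from $Z(s,1)$ to $Z(1,s)$.

For $s=0$, $Z(1,0)$ is the point $w^u(a)$ of the local unstable manifold with $u=a$, and $Z(0,1)$ is the point $w^s(b)$ of the local stable manifold with $v=b$. In particular $\alpha$ depends only on $a$, and $\beta$ only on $b$. The energy $\mathcal E(s,a,b)=H(Z(1,s;a,b))$ is a $C^1$ function for $s\ge0$. Evaluating it in the middle of the passage, we find
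\begin{equation}\label{energy}
\mathcal E(s,a,b)=H\big(Z(\sqrt s,\sqrt s)\big)=\alpha\beta s+o(s).
\end{equation}

Now fix a small $r>0$, and let $\gamma$ be a letter of sign $\epsilon$. By \eqref{dir}, $\gamma$ leaves the fixed point through the section $\{u_1=\epsilon r\}$ at a point $w^u(a_\gamma)$, and returns through $\{v_1=\epsilon r\}$ at a point $w^s(b_\gamma)$, with $|a_\gamma|,|b_\gamma|\le2r$. Both crossings are transversal, since $|\dot u_1|$, respectively $|\dot v_1|$, equals $r+O(r^2)$ there. The numbers $\alpha_\gamma=\alpha(a_\gamma)$ and $\beta_\gamma=\beta(b_\gamma)$ equal $\epsilon r+O(r^2)$, so they are nonzero and have the sign $\epsilon$.

The two points cut $\gamma$ into two tails, which lie in $B$, and a compact middle arc. Orbit segments that follow the middle arc from the first section to the second are called {\it excursions} along $\gamma$. They define a $C^1$ local diffeomorphism $G_\gamma$ between the sections, which preserves $H$. Near $w^s(b_\gamma)$, the functions $(H,\hat\pi)$ are coordinates on the second section, because $\partial_{u_1}H=-\dot v_1\neq0$.

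\section{Continuation of the periodic orbits}\label{sec3}
Both signs of the energy and all words are treated at once. Consider a cyclic word $(\gamma_j)_{j\in\Z/m}$ with signs $\epsilon_j$. It is {\it admissible} for $E$ if $\epsilon_{j-1}\epsilon_jE>0$ for all $j$.

\begin{pro}\label{exist}
There is $E_1>0$, independent of the word, and there are $C^1$ functions $s_j,a_j,b_j$ of $E\in[-E_1,E_1]$ with
$$
s_j(0)=0,\qquad s_j'(0)=1/(\alpha_{\gamma_j}\beta_{\gamma_{j-1}}),\qquad a_j(0)=a_{\gamma_j},\qquad b_j(0)=b_{\gamma_j},
$$
such that the following holds. If the word is admissible for $E$, the passages with data $(s_j,a_j,b_{j-1})$, joined by excursions along the $\gamma_j$, form a periodic orbit of energy $E$. As $E\to0$, this orbit tends to $\bigcup_j\overline{\gamma_j}$ in the Hausdorff metric, uniformly in the word.
\end{pro}

\begin{proof}
Extend $Z(1,s)$, $Z(s,1)$ and $\mathcal E$ to $s<0$ as $C^1$ maps by the rule $f(-s)=2f(0)-f(s)$. Let $a_j,b_j$ have first coordinate $\epsilon_jr$. The unknowns are $c_j=(\hat a_j,\hat b_j)$, close to $c_j^0=(\hat a_{\gamma_j},\hat b_{\gamma_j})$.

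By \eqref{energy} and the implicit function theorem, the equation $\mathcal E(s,a_j,b_{j-1})=E$ has a unique small solution $s_j$, which is a $C^1$ function of $(E,a_j,b_{j-1})$. It vanishes identically for $E=0$, and there $\partial_Es_j=1/(\alpha\beta)$. So $s_j>0$ exactly when $\epsilon_{j-1}\epsilon_jE>0$.

All passages now have energy $E$. The excursion that starts at the end of the $j$-th passage therefore arrives at the beginning of the next one if and only if
\begin{equation}\label{match}
R_j(E,c):=\hat\pi\,G_{\gamma_j}\big(Z(1,s_j;a_j,b_{j-1})\big)-\hat\pi\,Z(s_{j+1},1;a_{j+1},b_j)=0 .
\end{equation}
At $E=0$ these equations decouple:
$$
R_j(0,c)=\hat\pi\,G_{\gamma_j}(w^u(a_j))-\hat\pi\,w^s(b_j).
$$
This vanishes at $c_j=c_j^0$, and its derivative $D_j$ with respect to $c_j$ is invertible there. Indeed, a nonzero vector in $\ker D_j$ would give a nonzero vector tangent to $W^u$, to $W^s$ and to the section. But $TW^u\cap TW^s=\R X$ by ({\bf H2}), and $X$ is transversal to the section.

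Consider the map $c\mapsto(c_j-D_j^{-1}R_j(E,c))_j$ in the norm $\max_j|c_j|$. For $E=0$ it fixes $c^0$ and has derivative zero there. Each $R_j$ involves only $E,c_{j-1},c_j,c_{j+1}$, and is one of finitely many $C^1$ maps. Hence there are $\eta,E_1>0$, independent of the word, such that for $|E|\le E_1$ the map is a $\frac12$-contraction of the closed $\eta$-ball about $c^0$. Its fixed point $c(E)$ is the only solution of \eqref{match} in this ball. It is $C^1$ in $E$, and $c(E)-c^0=O(E)$ uniformly in the word.

As $E\to0$, the excursions tend to the middle arcs. The passages $Z(\{pq=s_j\})$ tend to the sets $Z(\{pq=0\})$, which consist of the tails and the fixed point.
\end{proof}

\section{Uniqueness of the periodic orbits}\label{sec4}
\begin{pro}\label{unique}
Let $\delta$ be small, independently of the word. If a periodic orbit of energy $E$, $|E|\le E_1$, $\delta$-shadows a word, then the word is admissible for $E$, and the orbit is the one given by Proposition \ref{exist}.
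\end{pro}

\begin{proof}
A point close to $\Gamma$ lies in $B$ or on an excursion, and by \eqref{mono} no periodic orbit stays in $B$. So the orbit consists of excursions separated by segments in $B$. An excursion along $\gamma$ crosses the disc of $\gamma$ once and crosses no other disc, while $B$ meets no disc. Thus the successive excursions are along $\gamma_1,\dots,\gamma_m$.

As $\delta\to0$, their endpoints tend to $w^u(a_{\gamma_j})$ and $w^s(b_{\gamma_j})$. The segments between them then start closer and closer to the local stable manifold, so their durations tend to infinity. By \eqref{mono}, these segments are passages, with data $(s_j,a_j,b_{j-1})$ close to $(0,a_{\gamma_j},b_{\gamma_{j-1}})$. Each $s_j$ is therefore the small solution of $\mathcal E=E$, and its positivity gives admissibility. Finally $c$ solves \eqref{match} and lies in the $\eta$-ball, so $c=c(E)$.
\end{proof}

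The words $(z_1^+,\dots,z_k^+)$ and $(z_k^-,\dots,z_1^-)$ are admissible for $E>0$, and $(z_i^+,z_i^-)$ is admissible for $E<0$. For $|E|$ small, the orbits of Proposition \ref{exist} lie within $\delta$ of $\Gamma$, so they $\delta$-shadow their words. Uniqueness gives $z_E^-=\mathbf sz_E^+$. This proves items 1 and 2 of Theorem \ref{main}.

The constants do not depend on the word, and this gives a little more. A periodic orbit that stays near $\Gamma_i^+$ shadows a power of the word $(z_i^+)$. By admissibility, one of negative energy that stays near $\Gamma_i^+\cup\Gamma_i^-$ shadows a power of $(z_i^+,z_i^-)$. The orbit of a word also shadows all powers of that word. So in these two cases the orbit is unique among {\it all} periodic orbits of its energy in the neighborhood.

\section{$C^1$-smoothness and normal hyperbolicity of the cylinder}\label{sec5}
From now on we work in $\T^n_h\times\R^n$, with the coordinates $(u,v)$ near each $O_j$. The lifted periodic orbits follow the cycles $(\gamma_1^+,\dots,\gamma_N^+)$ and $(\gamma_N^-,\dots,\gamma_1^-)$ for $E>0$, and the cycles $(\gamma_j^+,\gamma_j^-)$ for $E<0$. Each of the $2N$ orbits $\gamma=\gamma_j^\pm$ occurs exactly once for each sign of $E$. Let $\zeta_\gamma(E)$ be the point where the excursion of energy $E$ along $\gamma$ starts. This curve is continuous on $[-E_1,E_1]$, it is $C^1$ on $[-E_1,0]$ and on $[0,E_1]$, and $H(\zeta_\gamma(E))=E$.

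Consider the passages from $\gamma'$ to $\gamma$, where $\gamma'$, $\gamma$ are consecutive in one of these cycles. Their data $(s,a,b)$ are $C^1$ functions of $E$, and $s'(0)\ne0$. After decreasing $E_1$, we may regard $a,b$ as $C^1$ functions of $s\in[0,\bar s]$. The passages and the two limiting tails are then parametrized by
$$
\Psi(p,q)=Z\big(p,q;a(pq),b(pq)\big),\qquad (p,q)\in[0,1]^2,\quad pq\le\bar s .
$$
This map is $C^1$ up to the boundary, and it satisfies
\begin{equation}\label{Psi}
\Phi^t\Psi(p,q)=\Psi(pe^t,qe^{-t}),\qquad d\Psi(0,0)=(\alpha_\gamma\eu,\beta_{\gamma'}\ev).
\end{equation}
It remains to see that these pieces fit together.

\subsection{Smoothness across the homoclinics}
We use a standard fact on linear equations, which follows from the roughness of exponential dichotomies \cite[Lecture 4]{Co}. {\it Let $M(t)$ be continuous with $M(t)\to M_\infty$ as $t\to+\infty$, and suppose that no eigenvalue of $M_\infty$ has real part $-\sigma$. Then the solutions of $\dot\xi=M(t)\xi$ that are $O(e^{-\sigma t})$ as $t\to+\infty$ form a space whose dimension is the number of eigenvalues of $M_\infty$ with real part less than $-\sigma$.} Let $\omega$ denote the symplectic form.

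\begin{lem}\label{linear}
Let $1\le\nu<\lambda_2$, and let $\xi(t)$ solve the variational equation along a homoclinic orbit $\gamma$ of $\Gamma$. If $dH(\xi)=0$ and $\xi(t)=O(e^{\nu|t|})$ as $t\to\pm\infty$, then $\xi$ is a multiple of $\dot\gamma$.
\end{lem}

\begin{proof}
The solutions that decay as $t\to+\infty$ form the Lagrangian space $TW^s$. Take $\sigma\in(\nu,\lambda_2)$. The solutions that are $O(e^{-\sigma t})$ form a subspace $\mathcal S\subset TW^s$ of dimension $n-1$. The tail of $\gamma$ is $Z(0,e^{-t})=\beta_\gamma e^{-t}\ev+o(e^{-t})$ with $\beta_\gamma\neq0$, so $\dot\gamma\notin\mathcal S$. Hence $TW^s=\mathcal S\oplus\R\dot\gamma$.

For $\xi'\in\mathcal S$, the constant $\omega(\xi,\xi')$ is $O(e^{(\nu-\sigma)t})$, so it is zero. Also $\omega(\xi,\dot\gamma)=\pm dH(\xi)=0$. Thus $\xi$ is $\omega$-orthogonal to $TW^s$, which means that $\xi\in TW^s$. Reversing time gives $\xi\in TW^u$, and ({\bf H2}) finishes the proof.
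\end{proof}

\begin{lem}\label{curve}
Each curve $\zeta_\gamma$ is $C^1$ at $E=0$.
\end{lem}

\begin{proof}
Let $\xi^\pm(t)=D\Phi^t\,\zeta_\gamma'(\pm0)$, so that $dH(\xi^\pm)=1$. Fix a sign of $E$. Let $\Psi,s$ belong to the passage before the excursion along $\gamma$, let $\Psi_*,s_*$ belong to the passage after it, and let $\tau(E)$ be its duration. For fixed $t$ and small $E$ of this sign,
$$
\Phi^t\zeta_\gamma(E)=
\begin{cases}
\Psi\big(e^t,s(E)e^{-t}\big),& t\le0,\\
\Psi_*\big(s_*(E)e^{t-\tau(E)},e^{\tau(E)-t}\big),& t>\tau(0).
\end{cases}
$$
Differentiate at $E=0$. Since $d\Psi$ and $d\Psi_*$ are bounded, we get $\xi^\pm(t)=O(e^{|t|})$. By Lemma \ref{linear}, $\xi^+-\xi^-$ is a multiple of $\dot\gamma$. At $t=0$ it is tangent to the section, so it vanishes.
\end{proof}

\subsection{A chart at the fixed point}\label{sec5.2}
The orbits $\gamma_{j-1}^+$ and $\gamma_j^-$ arrive at $O_j$, and the orbits $\gamma_j^+$ and $\gamma_{j-1}^-$ leave it. Each of the four pairs $(\gamma',\gamma)$ of an arriving and a leaving orbit occurs exactly once in our cycles. With the map $\Psi$ of this pair, put
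$$
Y_j(P,Q)=\Psi(P/\alpha_\gamma,\,Q/\beta_{\gamma'}).
$$
Since $\alpha_\gamma$ and $\beta_{\gamma'}$ have the signs of $\gamma$ and $\gamma'$, the four pairs occupy the four quadrants. Adjacent pieces agree on their common half-axis, where both parametrize the same tail in the same way. So $Y_j$ is a continuous map on a compact neighborhood of the origin in $\R^2$, and it is $C^1$ on each closed quadrant. By \eqref{Psi} and \eqref{energy},
\begin{equation}\label{chart}
\Phi^tY_j(P,Q)=Y_j(Pe^t,Qe^{-t}),\qquad H(Y_j(P,Q))=PQ+o(PQ).
\end{equation}

We claim that $Y_j$ is $C^1$. At the origin all four pieces have the differential $(\eu,\ev)$. On the line $P=\alpha_\gamma$ we have $Y_j(\alpha_\gamma,Q)=\zeta_\gamma(E)$ with $E=\alpha_\gamma Q+o(Q)$, for both signs of $Q$. By Lemma \ref{curve}, the two one-sided derivatives $\partial_QY_j(\alpha_\gamma,\pm0)$ both equal $\alpha_\gamma\zeta_\gamma'(0)$. The first identity in \eqref{chart} carries this equality along the half-axis. On the lines $Q=\beta_{\gamma'}$ the same argument applies to the $C^1$ curve $G_{\gamma'}\circ\zeta_{\gamma'}$. This proves the claim.

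Let $\tilde\Pi_1$ be the set $\tilde\Pi$ formed with $E_1$ in place of $E_0$. It is the union of the images of the $Y_j$ and of a compact set of excursions. Take a small open disc $D$ about the origin on which $Y_j$ is an embedding and $Y_j^*\omega\ne0$. The excursions, the images of the other $Y_i$ and the image under $Y_j$ of the complement of $D$ form a compact set. It does not contain $O_j$, because the $O_i$ are distinct by ({\bf H3}). So in some neighborhood $U_j$ of $O_j$, the set $\tilde\Pi_1$ coincides with the symplectic $C^1$ surface $Y_j(D)$.

If $E_0<E_1$ is small, every orbit in $\tilde\Pi=\tilde\Pi_1\cap\{|H|\le E_0\}$ meets some $U_j$. By invariance, $\tilde\Pi_1$ is a symplectic $C^1$ surface near every point of $\tilde\Pi$. The field $X$ is tangent to this surface, so on it $dH=\pm\omega(X,\cdot)$ vanishes only at the $O_j$. Therefore $\tilde\Pi$ is a compact orientable $C^1$ surface with boundary $\tilde\Pi\cap\{|H|=E_0\}$, and $\tilde\Gamma$ lies in its interior.

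This surface is connected, since every family of periodic orbits accumulates on $\tilde\Gamma$. Its boundary consists of $N+2$ orbits, two of energy $E_0$ and $N$ of energy $-E_0$. The field $X$ is tangent to the boundary and has $N$ zeros, each of index $-1$ by \eqref{chart}. By the Poincar\'e--Hopf formula, the genus $g$ satisfies $2-2g-(N+2)=-N$, so $g=0$. Hence $\tilde\Pi$ is a cylinder with $N$ holes. Since $\pi_h\tilde\Pi=\Pi$, its deck translates make up $\pi_h^{-1}\Pi$. Item 3 is proved.

\subsection{Normal hyperbolicity}
Let $1<\mu<\nu<\lambda_2$. Note that $\tilde\Pi$ shrinks to $\tilde\Gamma$ as $E_0\to0$.

Apart from a bounded interval of time, an orbit in $\tilde\Gamma$ runs along the axes of the maps $Y_j$. By \eqref{chart}, $dY_j$ is injective on these compact axes, and $\|D\Phi^t|_{T\tilde\Pi}\|\le Ce^{|t|}$ over $\tilde\Gamma$. Choose $t_*>0$ with $Ce^{t_*}<e^{\mu t_*}$. For small $E_0$, continuity gives $\|D\Phi^{\pm t_*}|_{T\tilde\Pi}\|\le e^{\mu t_*}$ over all of $\tilde\Pi$. Iterating, we obtain the first estimate of item 4.

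Let $\cN$ be the $\omega$-orthogonal complement of $T\tilde\Pi$. It is a continuous invariant symplectic bundle of rank $2n-2$, complementary to $T\tilde\Pi$. It lies in $\ker dH$, because $X$ is tangent to $\tilde\Pi$. Write $\xi(t)=D\Phi^t\xi$. For a nonzero $\xi\in\cN$ over $\tilde\Gamma$, the function $e^{-\nu|t|}|\xi(t)|$ is unbounded. Over the orbits $\gamma_j^\pm$ this follows from Lemma \ref{linear}. At $O_j$ it is clear, since there $\cN=\{u_1=v_1=0\}$. The unit vectors of $\cN$ over $\tilde\Gamma$ form a compact set. So there is $T$ such that, for small $E_0$,
\begin{equation}\label{double}
\text{each nonzero $\xi\in\cN$ over $\tilde\Pi$ has $|\xi(t)|>2e^{\nu|t|}|\xi|$ for some $t\in[-T,T]$.}
\end{equation}

We conclude by the classical argument for linear flows without bounded orbits \cite{SS,Ma}. Let $\cN^s_z$ and $\cN^u_z$ consist of the vectors of $\cN_z$ that stay bounded for $t\ge0$ and for $t\le0$ respectively. By \eqref{double}, $\cN^s_z\cap\cN^u_z=0$.

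Take a nonzero $\xi\in\cN^s_z$ and $t_0\ge0$. By \eqref{double} there are times $t_1,t_2,\dots$ with
$$
|t_{i+1}-t_i|\le T,\qquad |\xi(t_{i+1})|>2e^{\nu|t_{i+1}-t_i|}|\xi(t_i)| .
$$
Since $|\xi(t_i)|\to\infty$, some $t_i$ is negative, and the first such one lies in $[-T,0)$. For this $i$ we get $e^{\nu t_0}|\xi(t_0)|\le|\xi(t_i)|\le C|\xi|$. This is the second estimate of item 4, and the third is symmetric. In particular $\cN^s_z$ and $\cN^u_z$ are isotropic.

On a periodic orbit, \eqref{double} forbids eigenvalues of modulus one for the monodromy on $\cN_z$. So $\cN_z=\cN^s_z\oplus\cN^u_z$ there, and both summands, being isotropic, have dimension $n-1$. Periodic orbits are dense in $\tilde\Pi$, and the uniform estimates pass to limits of subspaces. Hence the splitting holds at every point of $\tilde\Pi$ and is continuous. This proves item 4.

\section{The boundary value problem on the square}\label{sec6}
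We now prove Proposition \ref{square}. Let $\cX$ be the Banach space of $C^1$ maps on $[0,1]^2$ that vanish at $(0,0)$, with the norm $\|f\|_\cX=\max|df|$. Thus $|f(p,q)|\le(p+q)\|f\|_\cX$. Let $\cY$ be the Banach space of those $f\in\cX$ for which
$$
\|f\|_\cY=\sup\frac{|df(p,q)|}{p+q}<\infty .
$$
We use the same letters for scalar and for vector valued maps.

\begin{lem}\label{K}
For $\lambda\ge1$, the formula
$$
w(p,q)=K_\lambda f(p,q)=\int_p^1\theta^{\lambda-1}f(p/\theta,q\theta)\,d\theta
$$
defines a bounded operator $K_\lambda:\cY\to\cX$. One has $pw_p-qw_q=\lambda w-f$ and $w(1,q)=0$.
\end{lem}

\begin{proof}
Let $\|f\|_\cY\le1$. The function $w$ is continuous, and $w(0,0)=w(1,q)=0$. For $p>0$,
$$
w_q=\int_p^1\theta^{\lambda}f_q(p/\theta,q\theta)\,d\theta,\qquad
w_p=-p^{\lambda-1}f(1,pq)+\int_p^1\theta^{\lambda-2}f_p(p/\theta,q\theta)\,d\theta ,
$$
and an integration by parts gives the differential equation. We must show that $w_p$ and $w_q$ are bounded by an absolute constant and extend continuously to $p=0$. This is clear for every term except the last integral.

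Cut that integral at $\theta=\sqrt p$, and substitute $\sigma=p/\theta$ in the lower part. It becomes
$$
\int_{\sqrt p}^1\theta^{\lambda-1}\,\frac{f_p(p/\theta,q\theta)}{\theta}\,d\theta+\int_{\sqrt p}^1\Big(\frac p\sigma\Big)^{\lambda-1}\frac{f_p(\sigma,pq/\sigma)}{\sigma}\,d\sigma .
$$
The two integrands are bounded by $p/\theta^2+q\le2$ and by $1+pq/\sigma^2\le2$. They converge pointwise as $(p,q)\to(0,q_0)$, so dominated convergence completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{square}]
Let $K^*_\lambda$ be $K_\lambda$ with the roles of $p$ and $q$ exchanged. Define $\mathcal K:\cY\to\cX$ by applying $-K_{\lambda_i}$ to the $u_i$-component and $K^*_{\lambda_i}$ to the $v_i$-component. By Lemma \ref{K}, every solution $Z\in\cX$ of
\begin{equation}\label{fix}
Z-\mathcal K(F\circ Z)=(p^\Lambda a,\,q^\Lambda b)
\end{equation}
satisfies \eqref{inv}. The right side belongs to $\cX$, because all $\lambda_i\ge1$, and it is linear in $(a,b)$.

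The map $Z\mapsto F\circ Z$ is $C^1$ from a neighborhood of $0$ in $\cX$ into $\cY$, with derivative $\phi\mapsto DF(Z)\phi$. To see this, write
$$
d\big(DF(Z)\phi\big)=D^2F(Z)(dZ,\phi)+DF(Z)\,d\phi ,
$$
and use the bounds $|\phi|\le(p+q)\|\phi\|_\cX$ and $|DF(Z)-DF(Z')|\le C(p+q)\|Z-Z'\|_\cX$. Together with $DF(0)=0$ and the uniform continuity of $D^2F$, they show that $\phi\mapsto DF(Z)\phi$ is a bounded operator $\cX\to\cY$ which depends continuously on $Z$. It is the derivative, by the identity $F(Z+\phi)-F(Z)=\int_0^1DF(Z+\theta\phi)\phi\,d\theta$. The same bounds give $\|F\circ Z\|_\cY\le C\|Z\|_\cX^2$.

So the left side of \eqref{fix} is a $C^1$ map of the form $Z+O(\|Z\|_\cX^2)$. By the inverse function theorem, for small $(a,b)$ there is a solution
\begin{equation}\label{approx}
Z=(p^\Lambda a,\,q^\Lambda b)+O(|a|^2+|b|^2)\quad\text{in }\cX ,
\end{equation}
which is a $C^1$ function of $(a,b)$ with values in $\cX$. It takes its values in $B$ if $\rho$ is small. All its first partial derivatives in $(p,q,a,b)$ are jointly continuous, so it is $C^1$ in all variables.

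Finally, put $q=0$ in the differential equation \eqref{inv}, divide by $p$ and let $p\to0$. This gives $L\,\partial_pZ(0,0)=\partial_pZ(0,0)$. The eigenvalue $1$ is simple, so $\partial_pZ(0,0)=\alpha\eu$, and \eqref{approx} gives $\alpha=a_1+O(|a|^2+|b|^2)$. The same argument applies to $\partial_qZ(0,0)$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{A comment on double resonance}\label{sec7}
In \cite[Section 8]{CZ} the theorem is applied, with $n=2$, to a resonant path of homology class $k_1[z_1^+]+k_2[z_2^+]$ through a double resonance. Under ({\bf H2}) and ({\bf H3}), Theorem \ref{main} supplies the same cylinder for a $C^3$ potential and for every ratio $\lambda_2/\lambda_1>1$, rational or not. By Propositions \ref{exist} and \ref{unique}, the range of energies in which the periodic orbits exist and are unique does not depend on $k_1$ and $k_2$. The construction of diffusion orbits along the cylinder is a separate problem, which is not treated here.

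\end{document}
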